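\documentclass[abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=0pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{opr}[thm]{Open Problem}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand\Ccal{\mathcal C}
\newcommand\hP{\widehat P}

\title{Folding polyominoes without I-slits into cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can a polyomino be folded along grid lines so that it covers the unit cube? We answer this question for every polyomino in which no hole is an I-slit, that is, a straight slit of length two. The outer shape and all other holes are arbitrary. Such a polyomino folds if and only if it has a surjective consistent mapping to the cube, and this happens if and only if it has a non-simple hole or contains one of nine explicit configurations.

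Consequences are
(1) a complete characterisation of the foldable simply connected polyominoes, which solves a problem of Aichholzer, Lehner and Lindorfer,
(2) a polynomial time algorithm for polyominoes without I-slits, which proves their conjecture for this class, and
(3) a sharp bound of three on the number of holes needed for a folding in this class.
For polyominoes with I-slits the conjecture remains open.
\end{abstract}

\section{Introduction}

To fold a sheet of paper into a prescribed shape one has to solve two problems. The first is to decide where each piece of the paper should go. The second is to stack the layers so that the paper neither passes through itself nor ends up twisted or knotted.

Both problems arise when a polyomino is to be folded onto the surface $\Ccal$ of the unit cube, a task first studied systematically in~\cite{aich18}. We work in the grid-folding model: creases follow the lattice, fold angles are $\pm90^\circ$ or $\pm180^\circ$, and a face may receive any number of layers. A solution of the first problem is then a surjective \emph{consistent mapping}, which sends squares to faces and respects all gluings. We show that, for a large class of polyominoes, the existence of such a mapping already guarantees that both problems can be solved.

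\subsection*{Previous and new results}

Aichholzer et al.~\cite{aich19} proved that a polyomino folds as soon as it has a hole which is not one of five \emph{simple} holes. They asked whether a surjective consistent mapping is sufficient for foldability.

Aichholzer, Lehner and Lindorfer~\cite{all} showed that an individual consistent mapping need not come from a folding, even if there are no holes. They gave an exponential time decision algorithm based on unlink recognition, and conjectured that polynomial time suffices. They also characterised the foldable tree-shaped polyominoes and the foldable rectangles with unit square holes, and showed that no rectangle with a single simple hole folds. For simply connected polyominoes they found a sufficient condition and asked for a characterisation.

Lehner and Shirley~\cite{ls} continued the study of rectangles. They treated rectangles with I-slits only and rectangles without I-slits, and showed that arbitrarily many holes may be needed when I-slits and square holes are mixed.

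Our main result makes no assumption on the outer shape and excludes only one kind of hole.

\begin{thm}\label{thm:main}
Let $P$ be a polyomino none of whose holes is an I-slit. The following are equivalent.
\begin{enumerate}
\item $P$ folds onto $\Ccal$.
\item There is a surjective consistent mapping from $P$ to $\Ccal$.
\item $P$ has a non-simple hole, or contains one of the configurations \textup{(C1)--(C4)}, \textup{(H1)--(H5)} of Definitions~\ref{def:C} and~\ref{def:H}.
\end{enumerate}
These conditions can be tested in time polynomial in the number of squares.
\end{thm}

In particular, a simply connected polyomino folds if and only if it contains one of (C1)--(C4), each of which consists of at most six grid segments. The theorem applies to all polyominoes in the classical sense, as these have no slits. Slits of size 1 do not occur in the configurations, so within our class they never affect foldability, as conjectured in~\cite{aich19}. Configuration (H5) yields a rectangle with three L-slits which folds although no two of its slits suffice (Corollary~\ref{cor:three}). This case is missing from~\cite[Thm.~3.1]{ls}, where two holes are stated to be enough.

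Our local analysis of holes extends that of~\cite[Sect.~4]{aich19}. The strategy of proving that all holes miss a common face comes from~\cite[Sect.~6]{all}.

Sections~\ref{sec:notation}--\ref{sec:mappings} contain the definitions and tools. In Sections~\ref{sec:holes} and~\ref{sec:cuts} we fold the nine configurations, and in Sections~\ref{sec:cuts} and~\ref{sec:rest} we show that there are no others.

\section{Notation}\label{sec:notation}

A \emph{polyomino} is a finite connected complex of unit lattice squares in which adjacent squares may or may not be glued. A \emph{hole} is a boundary component other than the outer one, so different holes have no lattice point in common. Slits which reach the outer boundary are not holes and are unrestricted. The \emph{simple} holes are a missing unit square, a slit of size 1, a straight slit of size 2 (\emph{I-slit}), and slits along two adjacent sides (\emph{L-slit}) or three sides (\emph{U-slit}) of a square.

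Unless stated otherwise, all holes of $P$ are simple and none is an I-slit. Let $\hP$ be the disc obtained by filling all holes. The words \emph{interior} and \emph{boundary} refer to $\hP$. A \emph{row} is a maximal horizontal strip of glued squares of $\hP$. A \emph{chord} is a straight grid segment which joins two boundary vertices and otherwise lies in the interior. Every chord cuts $\hP$ in two, so the rows and the horizontal chords form a tree. The same holds for \emph{columns} and vertical chords. Perpendicular segments \emph{cross} if they share an interior vertex. All definitions and statements are also used with the two directions exchanged.

From now on the word hole does not include slits of size 1. The \emph{cell} of a hole is the missing square, or the square along whose sides the slit runs. We speak of the sides, corners, row and column of a hole, meaning those of its cell. The cell of a U-slit is a \emph{flap}, and its glued side is the \emph{hinge}. The one corner of an L-slit which is not on the slit is its \emph{joint}. Among the corners of a cell, only a joint can lie on the boundary or on another hole.

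The \emph{active} corners of an L-slit are the two ends of the slit. For square holes and U-slits all four corners are active. A \emph{diagonal} is a pair of opposite active corners. Two \emph{rays} start at each active corner; they prolong the two sides away from the cell until they reach the boundary. Two active corners \emph{face each other} if each lies on a ray of the other.

A \emph{cut} is a chord or a hinge. By convention a hinge crosses nothing. The \emph{parity} of a cut is that of its constant coordinate. We write $a,A$ for the two types of vertical cuts and $b,B$ for the two types of horizontal cuts, assigning the parities to the letters as convenient.

A \emph{system} is a set $S$ of pairwise non-crossing cuts. Its chords divide $\hP$ into \emph{regions}. Each hinge in $S$ contributes its flap as a further region, adjacent only to the region which contains the filled cell. The regions and cuts are the nodes and edges of a tree $T(S)$, in which hinges are leaf edges. Separation of cuts refers to this tree.

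A \emph{pair} consists of two parallel cuts of different parity. It lies \emph{behind} a third cut if its first member separates that cut from its second member. A \emph{triple} consists of three parallel cuts such that the middle one separates the other two and differs from both in parity.

\begin{dfn}\label{def:C}
The following systems are the configurations (C1)--(C4).
\begin{enumerate}[label=(C\arabic*)]
\item A vertical triple with middle cut $m$, and a horizontal pair neither of whose members separates the other from $m$.
\item A horizontal cut with a vertical pair behind it on each side, the two first members having different parity.
\item A horizontal cut with a vertical triple on one side, and a pair of either direction behind it on the other side.
\item A vertical triple with middle cut $m$, and cuts $b_1,b_2,b_3$ of types $b,b,B$ which lie in this order on a path from $m$, such that no cut of the triple separates $b_1$ from $b_2$.
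\end{enumerate}
\end{dfn}

A horizontal cut is \emph{far} from a hole $h$ if it is separated from the row of $h$ by a chord which bounds this row and has the other parity.

\begin{dfn}\label{def:H}
The following are the configurations (H1)--(H5).
\begin{enumerate}[label=(H\arabic*)]
\item A hole $h$, a diagonal of $h$, and a cut far from $h$ which crosses no ray from the two corners of this diagonal.
\item Two active corners which face each other at odd distance.
\item Two holes in one row such that top corners of them face each other and their bottom sides lie on different chords, or the same upside down.
\item Two holes whose cells share a side.
\item L-slits $h,h'$ and a hole $h''$ such that the joint of $h$ is an active corner of $h'$ and the joint of $h'$ is an active corner of $h''$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:far}
Suppose that $P$ does not contain \textup{(H1)}. Then every horizontal cut far from a hole $h$ is a chord which crosses all upward or all downward rays of $h$, at odd distance from their starting points. If $h'$ is a hole in another row, then exactly one horizontal side of $h'$ lies on a chord far from $h$.
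\end{lem}
\begin{proof}
For the first statement apply the hypothesis to each diagonal. For the second, note that $h'$ lies beyond a unique chord bounding the row of $h$, and that its horizontal sides have different parities.
\end{proof}

We call this chord the \emph{far side} of $h'$. It follows that the vertical rays of $h$ towards $h'$, and the column of $h$, pass through the row of $h'$. We may therefore compare the positions of holes by their coordinates.

\section{Folding model}\label{sec:model}

We use the model of~\cite[Sect.~3]{all}. A \emph{consistent mapping} is a continuous map $\varphi\colon P\to\Ccal$ which takes each square isometrically onto a face. A \emph{folding} with mapping $\varphi$ is a piecewise linear embedding of $P$ in $\mathbb R^3$ which is $\epsilon$-close to $\varphi$ and \emph{valid}, that is, ambient isotopic to the unfolded polyomino. If $\varphi$ is surjective, $P$ \emph{folds onto} $\Ccal$. Our constructions work for every $\epsilon>0$. We need two known results.

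\begin{thm}[{\cite[Thm.~1]{aich19}}]\label{thm:nonsimple}
Every polyomino with a non-simple hole folds onto $\Ccal$.
\end{thm}

\begin{thm}[{\cite[Thm.~3.4]{all}}]
A piecewise linear embedding of a polyomino is valid if and only if its image lies in a polyhedral sphere.
\end{thm}

In particular an embedding is valid if its image lies in a piecewise linear disc. A folding remains a folding when squares are deleted or edges are cut, though it may cover fewer faces.

Suppose that the squares over each face are ordered from inside to outside. At the edge between faces $f$ and $g$, list the layers of $f$ from outside to inside, followed by those of $g$ from inside to outside. Two glued edges over this cube edge \emph{conflict} if their pairs of squares alternate in the list. These are the self-intersections described in~\cite[Sect.~4]{all}. Without conflicts we obtain an embedding: place the squares at distinct heights and join them along the cube edges. On a small sphere around a cube vertex this leaves disjoint arcs and circles, which we cap by disjoint discs.

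The next lemma reduces polyominoes of arbitrary shape to small ones. For a set $S$ of cuts, where crossings are now allowed, define $g_S=(u,v)\colon P\to\mathbb R^2$ as follows. Keep the chords in $S$ flat, fold all other chords by $180^\circ$, and then reflect each flap whose hinge is in $S$ in that hinge.

\begin{lem}\label{lem:flat}
Suppose that the vertical cuts in $S$ are chords $c_1,\dots,c_k$ which alternate in parity and lie in this order on a path in the tree of columns. Suppose that $g_S$ maps $P$ into a polyomino $Q$, respecting gluings, and that $Q$ has a folding with mapping $\psi$. Then $P$ has a folding with mapping $\psi\circ g_S$.
\end{lem}
\begin{proof}
We first construct an embedding $e=(e_1,e_2)$ of $\hP$ in the plane with $e_1$ close to $u$. Cut $\hP$ along $c_1,\dots,c_k$. Let $\Gamma$ have a node for each component of the union of the vertical edges, a \emph{long} edge for each column, and a \emph{short} edge for each $c_i$. Then $\Gamma$ is a plane tree and $\hP$ is a thickening of it. The function $u$ is constant on each node, and maps all long edges at a node onto the same unit interval. As the parities alternate, no node has two short edges.

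Take a path in $\Gamma$ which contains all short edges and begins and ends with long edges. Draw it as a zigzag whose first coordinate follows $u$ and whose second coordinate increases. Add the other edges one at a time as leaves. A new edge must enter a prescribed corner at a node already drawn. This corner is bounded by a long edge on at least one side, and we draw the new edge right next to it. Thickening the resulting drawing gives $e$.

Open the slits of $P$ slightly and put $F=(e_1,v,\delta e_2)$ for small $\delta>0$. This is an embedding because $e$ is one. It is valid because scaling its second coordinate to zero is an isotopy to a planar embedding. If the nodes are drawn slightly inside their intervals, every square stays over its image square, so $F$ embeds $P$ in a thin thickening of $Q$. The ambient isotopy which folds $Q$ carries $F$ to the required folding.
\end{proof}

\section{Consistent mappings to the unit cube}\label{sec:mappings}

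Fix a consistent mapping $\varphi$. The \emph{colour} of an edge is the coordinate direction of its image. Opposite sides of a square have equal colours and adjacent sides have different colours. The \emph{axis} of a face is the colour missing from it. A glued edge is \emph{bent} if its two squares go to different faces, or equivalently, if their sides perpendicular to it have different colours.

Both copies of a slit of size 1 have the same image, so we mend these slits. The four sides of a cell, seen from the surrounding squares, form a closed walk on the cube. Their colours therefore have the cyclic pattern $1212$, $1122$ or $1111$. We call the hole \emph{trivial}, \emph{pinched} or \emph{collapsed}, respectively. We fill in every trivial hole and extend $\varphi$; for a U-slit this may change the image of the flap, but of nothing else.

A \emph{tip} is a corner of a non-trivial hole at which the two sides have the same colour. The two glued sides of an L-slit have different colours, so tips are always active corners. The three squares around a tip cover three different faces. Hence the first edges of both rays are bent, and they have the two remaining colours.

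The corners of a pinched hole are mapped into a unique face, its \emph{base}, whose axis we call the \emph{axis} of the hole. The tips go to opposite vertices of the base. So the six squares around them cover every face except the one opposite to the base. At each tip, one ray starts with the colour of the axis. We declare the side prolonged by the other ray to be bent, and the remaining two sides of the cell to be unbent. All sides of a collapsed hole are declared bent.

\begin{lem}\label{lem:local}
On glued sides of L-slits this convention agrees with the previous meaning. Exactly three edges are bent at a tip of a pinched hole, and four at a tip of a collapsed hole. At any other interior vertex, either no edge or exactly two collinear edges are bent.
\end{lem}
\begin{proof}
The statement about tips holds by definition. At a vertex on no non-trivial hole, the four edges properly colour a $4$-cycle with three colours. So two opposite edges have equal colours, and the claim follows.

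Let $w$ be a corner of a pinched hole which is not one of its tips. Let $e,e'$ be the sides at $w$, and let $d$ be the edge at $w$ perpendicular to $e$ in the square outside $e$. By convention $e$ is bent if and only if $d$ has the colour of the axis, that is, if and only if $d$ and $e'$ have different colours. For a glued side this is the previous meaning. If $w$ lies on the hole, it is also the condition for the prolongation of $e$ to be bent. In that case $e$ and $e'$ are not both bent, since their prolongations are adjacent sides of a square and cannot both have the colour of the axis.
\end{proof}

\begin{lem}\label{lem:path}
Consider a shortest path of squares between the preimages of the two faces with axis $c$. All inner squares have edges of colour $c$, and these edges are parallel. The first and last edges crossed by the path are bent, are perpendicular to them, and have different parity.
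\end{lem}
\begin{proof}
The inner squares lie on the other four faces. Two consecutive ones either share an edge of colour $c$, or both have colour $c$ perpendicular to their common edge. So we may assume that their edges of colour $c$ are vertical. On their vertices, the $c$-coordinate of $\varphi$ then equals $y$ plus a constant modulo $2$. This gives the last statement.
\end{proof}

\section{Folding with the help of holes}\label{sec:holes}

\begin{pro}\label{pro:H}
If $P$ contains one of \textup{(H1)--(H5)}, then it folds onto $\Ccal$.
\end{pro}

\begin{figure}[ht]
\[
\begin{array}{c@{\qquad\quad}c@{\qquad\quad}c}
\begin{array}{ccc}2_1&2_2&3_1\\1_1&\boxed{1_2}&1_3\\5_1&4_1&4_2\end{array}
&
\begin{array}{ccc}5_1&1_2&1_3\\3_1&\boxed{1_1}&1_4\\2_4&\boxed{2_1}&4_1\\2_3&2_2&6_1\end{array}
&
\begin{array}{ccccc}6_2&3_2&3_3&6_3&6_4\\6_1&3_1&\boxed{3_4}&5_1&5_2\\2_1&\boxed{2_4}&1_1&\boxed{1_2}&1_3\\2_2&2_3&4_1&4_2&2_5\end{array}
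\\[7ex]\text{(a)}&\text{(b)}&\text{(c)}
\end{array}
\]
\caption{The entry $f_l$ means face $f$, layer $l$. Opposite faces sum to $7$, and cells are boxed. In (a) the tips are at the top right and bottom left. In (b) the upper cell is slit on its top and right, the lower one on its left and bottom. In (c) the left cell is slit on its left and bottom, the middle one on its left and top, and the right one has its tips at the top left and bottom right.}
\label{fig:models}
\end{figure}

\begin{proof}
In each case we reduce $P$ to a model $Q$ and fold $Q$ with its holes pinched. A U-slit becomes a square hole when its flap is folded back, and a square hole arises from an L-slit by deleting the cell. So we may assume that the holes of $Q$ are L-slits with the prescribed diagonals.

We close each of them by a \emph{patch}, an extra square over the base which is glued to the four edges of the slit. This turns $Q$ into a disc, so it suffices to order the layers without conflicts. The squares around the tips are present in $P$. For (H2)--(H5) there will be two holes with different bases, so these squares cover $\Ccal$.

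\emph{The basic block.} In Figure~\ref{fig:models}(a), order the squares row by row, and from left to right within each row. Insert the patch between the cell and the neighbour in its row from which the slit separates it. Every $180^\circ$ fold joins consecutive layers. Over a cube edge parallel to the axis lie only edges joining consecutive squares of the order. The bent edges over an edge of the base all join the middle row to the same neighbouring row, because the top and bottom rows cover disjoint sets of faces. They appear in the same order on both faces. So there is no conflict. The same argument applies to the mirror image.

\emph{(H1).} We may assume that the far cut $\gamma$ lies beyond a chord $\kappa$ on the top side of the row of $h$, and that the diagonal contains the top right corner. Let $S$ consist of $\gamma$, $\kappa$ and the four chords through the sides of $h$. Let $Q$ be the basic block with a fourth row on top, slit between its second and third squares. Since $\gamma$ does not cross the upward ray, $g_S$ maps $P$ into $Q$, and it reaches the fourth row. Send this row to face $6$, again ordered from left to right. There is no conflict, and Lemma~\ref{lem:flat} applies.

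\emph{(H2).} The polyomino $P$ arises by deleting squares and cutting edges from a rectangle with only the two given holes. Let the corners face each other vertically. Roll up the outer rows of the rectangle, and pleat the odd number of rows between the holes onto one row. Five rows remain. Bend all horizontal lines, and bend the vertical edges leaving the diagonals through the two corners. Each hole now lies in a basic block or its mirror image, and the two bases are opposite. The row by row order has no conflict, by the argument above.

\emph{(H3).} Let the cells be $h=[0,1]^2$ and $h'=[i,i+1]\times[0,1]$, with $(1,1)$ facing $(i,1)$. By the previous case we may take $i\ge3$. Let the chord through the bottom of $h$ end at $(j,0)$, where $1\le j\le i$. If $j\in\{1,i\}$, this point is a joint. Let $Q$ be the rectangle $[-1,i+2]\times[-1,2]$ with the two holes and a slit from $(j,-1)$ to $(j,0)$.

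Let $S$ consist of the three chords through the horizontal sides of the holes, and the vertical chords passing through their row at $x=0,\dots,i+1$. The parts of $P$ below the two bottom chords lie on different sides of the chord at $x=j$. So $g_S$ maps $P$ into $Q$.

In $Q$ bend the line $y=1$ for $x\le i$, the line $y=0$ for $x\le j$ and for $x\ge i+1$, the vertical rays of $h$, and the lines $x=i$ and $x=i+1$. Then $h$ lies in a basic block and $h'$ in one turned by $90^\circ$, except that the slit may detach a corner square from a block. The square to the left of $h'$ lies on the base of $h$ but not on that of $h'$.

Order the squares column by column. Alternate the direction up to the column left of $h'$, and keep it fixed in the last three columns. Place the patches as in the blocks. Two edges can conflict only if they belong to squares of a common column. In a column without a hole, the two vertical sides and the two glued horizontal edges are mapped to pairwise disjoint sets of cube edges. So two conflicting edges would lie in one block, or be $180^\circ$ folds on one vertical line. The former is impossible, and the latter are nested. Lemma~\ref{lem:flat} applies.

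\emph{(H4) and (H5).} If two cells share a side, each end of it lies on only one of the holes. So both holes are L-slits, placed as in Figure~\ref{fig:models}(b) up to symmetry. If there is no shared side, (H5) is placed as in Figure~\ref{fig:models}(c). As for (H2), we pass to a rectangle and roll it up to the size shown.

The right hole in (c) lies in a mirrored basic block. For each other hole, the cell $s_0$ and the three squares $s_1,s_2,s_3$ around the outside of the slit occupy consecutive layers in this order or its reverse. Insert the patch $d$ between $s_0$ and $s_1$. The only $180^\circ$ fold between non-consecutive layers is $ds_3$, and over the same cube edge $s_1$ is glued to $s_2$.

It remains to compare bent edges over a common cube edge. In (b) there are none. In (c), apart from those within the block, they are
\[
(3_16_1,\ 3_26_2,\ 3_36_3),\quad(5_16_3,\ 5_26_4),\quad(2_41_1,\ 2_51_3),\quad(2_34_1,\ 2_54_2).
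\]
Each group has the same order on both faces.
\end{proof}

\section{Folding along cuts}\label{sec:cuts}

A system $S$ defines a consistent mapping $\varphi_S$, unique up to symmetry. Fold each region onto a single square, so that the four types of cuts go to its four sides, and pass to the adjacent face at every edge of $T(S)$. No region consists of a filled square hole or U-slit alone, since the chords through its sides cross. So the faces covered by $P$ depend only on the labelled tree $T(S)$. We call $S$ \emph{surjective} if $\varphi_S$ is. By Lemma~\ref{lem:local}, every consistent mapping for which all holes are trivial has the form $\varphi_S$. This includes all consistent mappings of simply connected polyominoes.

\begin{thm}\label{thm:cuts}
If $P$ has a surjective system, then it contains one of \textup{(C1)--(C4)} and folds onto $\Ccal$.
\end{thm}

We prove the two assertions in Propositions~\ref{pro:class} and~\ref{pro:C}.

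A \emph{horizontal belt} is a component of $T(S)$ after the horizontal cuts are removed. All vertical edges in its regions have the same colour, the \emph{axis} of the belt. \emph{Vertical belts} are defined in the same way, and are bounded by vertical cuts. Each region lies in one belt of each kind, and their axes differ. Along a path of vertical cuts, the axes of the vertical belts alternate between two colours.

A belt is \emph{two-sided} if it is bounded by cuts of both parities. These lead to the two faces with the axis of the belt. Conversely, the proof of Lemma~\ref{lem:path} applies to paths in $T(S)$. Thus \emph{$S$ is surjective if and only if every colour is the axis of a two-sided belt}.

\begin{pro}\label{pro:class}
If $P$ has a surjective system, then it contains one of \textup{(C1)--(C4)}.
\end{pro}
\begin{proof}
Suppose not, and take a surjective system of minimum size. Let $R_1,R_2,R_3$ be two-sided belts with different axes. We may assume that $R_1$ and $R_2$ are vertical. Let $\pi$ be the path between them. Note that the first cut on the path between any two two-sided vertical belts is the middle of a triple, completed by a bounding cut of each belt.

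\emph{Step 1: $\pi$ contains no horizontal cut.} Suppose that it contains one, say $t$. On each side of $t$, the end cut of $\pi$ and a bounding cut of $R_1$ or $R_2$ form a pair behind $t$. As (C2) is absent, both end cuts have the same type, say $A$. As (C3) is absent, neither side of $t$ contains a vertical triple. So the part of the tree between the two end cuts contains no cut of type $a$, and there is no third two-sided vertical belt. Hence $R_3$ is horizontal, and both horizontal types occur.

Every vertical cut of $\pi$ is the middle of a triple. As (C1) is absent, one member of any horizontal pair separates the other from this cut. Applied to the two end cuts, this shows that if one member of a horizontal pair lies on $\pi$, then so does the other. Thus all horizontal cuts lie on $\pi$. Moreover, no vertical cut of $\pi$ has horizontal cuts on both sides.

So $\pi$ reads $A^jwA^k$, where $w$ is a path in a vertical belt $R$ which meets $R_3$. Then $R$ has the axis of $R_1$ or $R_2$, say of $R_1$. Delete the first $j$ cuts of $\pi$ from the system, keeping the mapping fixed beyond them. This merges $R_1$ into $R$, which becomes two-sided, and does not affect $R_2$ and $R_3$. The smaller system is surjective, a contradiction.

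\emph{Step 2.} Now $\pi$ lies in a horizontal belt $R_0$, which must have the axis of $R_3$. As (C1) is absent, $R_0$ is not two-sided, so it is disjoint from $R_3$. Let $\sigma$ be a path which leaves $R_0$, enters $R_3$, and ends by leaving $R_3$ through a cut whose parity differs from that of the entry. Its first cut $b_1$ is horizontal, say of type $b$. It leads to a face with the axis of $R_3$, and hence not into $R_3$. So the entry and exit cuts form a pair behind $b_1$.

By symmetry $b_1$ is not in $R_1$. Let $m$ be the cut of $\pi$ next to $R_1$, say of type $A$, and let $a_1,a_2$ be bounding cuts of type $a$ of $R_1,R_2$. As (C3) is absent, $b_1$ separates $a_2$ from $m$, so $b_1$ lies in $R_2$. On the side of $R_0$, the pair $(m,a_1)$ lies behind $b_1$.

No vertical pair lies behind $b_1$ on the other side. Indeed, one beginning with type $a$ gives (C2). If one begins with type $A$, then either $a_2$ precedes it, giving (C2), or it forms a triple with $a_2$, giving (C3). Hence $R_3$ is horizontal, and both types $b$ and $B$ occur on $\sigma$ after $b_1$.

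If $a_2$ lies on $\sigma$, then all vertical cuts of $\sigma$ have type $a$, and we let $a_*$ be the last one. Otherwise let $a_*=a_2$. Let $t$ be the second horizontal cut of $\sigma$. Suppose that $a_*$ does not separate $b_1$ from $t$.
\begin{itemize}
\item If $t$ has type $b$, then $b_1$, $t$, a later cut of type $B$ and the triple $(a_1,m,a_*)$ form (C4).
\item If $t$ has type $B$, then $b_1$, $t$ and a later cut of type $b$ form a triple, which gives (C1) together with $m$ and $a_*$.
\end{itemize}

Therefore $\sigma$ reads $b_1a^jw$ with $j\ge1$ and $w$ horizontal. Along $a^j$, the axes of the vertical belts alternate between those of $R_2$ and $R_0$. The vertical belt containing $w$ meets $R_3$, so $j$ is even. Keep only $a_1$, $m$ and the cuts of $\sigma$. Two consecutive cuts of type $a$ on $\sigma$ are not leaf edges, so they are chords.

Some chord $d$ of a type other than $a$ separates these two chords without crossing them. To see this, follow the path between them in the tree of columns. If it contains no chord of type $A$, then its first two chords lie on the same side of a column. Take the horizontal chord which enters this column at the end of the first chord nearer to the second.

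Insert $d$ into $\sigma$. If $d$ has type $A$, we obtain (C2). If it is horizontal, it is a new second horizontal cut which precedes $a_*$, and we obtain (C4) or (C1) as above.
\end{proof}

\begin{pro}\label{pro:C}
If $P$ contains one of \textup{(C1)--(C4)}, then it folds onto $\Ccal$.
\end{pro}
\begin{proof}
By Proposition~\ref{pro:H} we may assume that (H1) is absent. Let $S$ be the configuration. We first check that $g_S$ maps $P$ onto a foldable polyomino $Q$.

In (C1), the horizontal belt containing $m$ and the two vertical belts next to $m$ are two-sided and have different axes. In (C2) the same holds for the three inner vertical belts. In both cases six regions cover six faces, so $Q$ is a cube net. In (C4), the regions just before $b_1$ and just after $b_2$ have the same image. Identifying them gives a tree of the form (C1), so $Q$ is again a net.

If the pair in (C3) is horizontal and begins with the parity of the given horizontal cut, we have a case of (C4). Otherwise $Q$ is a strip of four squares with an arm of three. Wrap the strip around the cube. The arm covers the two missing faces, and we put its middle square on the outside.

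It remains to meet the hypothesis of Lemma~\ref{lem:flat} in one of the two directions.

\emph{(C2) and (C3).} If there is only one horizontal cut, it is a chord. Otherwise the horizontal cuts form a triple, and only the last one can be a hinge. We replace it by the chord containing it, which crosses no cut of $S$.

\emph{(C4).} Let $(a_1,m,a_2)$ be the triple, with $a_2$ on the side of $b_1$. If $a_1$ is a hinge, replace it by its chord. We are done unless $a_2$ is the hinge of a hole $h$. One of $m,a_1$ is far from $h$, so by Lemma~\ref{lem:far} the row of $h$ meets both sides of $m$. Thus this row is not beyond $b_1$, and one of $b_2,b_3$ is far from $h$. So the chord through a vertical side of $h$ crosses $b_1$ and $b_2$. Between them it crosses a chord $d$ of type $B$. The triple $(b_1,d,b_2)$ forms (C1) with $m$ and $a_2$.

\emph{(C1).} If an outer cut of the triple is a hinge whose chord crosses neither horizontal cut, replace it by that chord. If afterwards the triple or the pair consists of chords, we are done. Otherwise the pair consists of a hinge $\beta$ and a chord $\beta'$, and an outer cut $\alpha$ is a hinge whose chord $\ell$ crosses $\beta'$. The other outer cut is then a chord.

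Let $D$ be the side of $\ell$ in $\hP$ which contains $m$. We fold the disc $\hP$ and attach the flaps at $\alpha$ and $\beta$ as two extra squares. The result contains an embedding of $P$. It is valid, because a flap can be retracted into its hinge.

First we fold $\hP$ onto $D$. Among all sides of chords which contain no square of $D$, choose a smallest one. It is a single strip exactly as long as its chord. Otherwise a further parallel chord, or an edge across the strip at an end of the chord, would cut off less. Flip this strip onto its neighbours, and repeat with the remaining polyomino until only $D$ is left.

Each flip can go over or under the paper. Choose the directions so that a fixed square at $\beta$ always stays in the top or the bottom layer. No flip is along $\beta'$, since it crosses $\ell$. So $\beta$ stays on its side of $\beta'$ and keeps its parity. The last flip is along $\ell$, and no layer encloses it. We can therefore let the flap at $\alpha$ point away from $D$.

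Let $D^+$ be $D$ together with this flap. In $D^+$ the triple consists of chords. Apply the construction of Lemma~\ref{lem:flat} to $D^+$, the triple and $\beta'$. The edge of $D^+$ which carries $\beta$ is a boundary edge or a $180^\circ$ fold at an extreme value of $v$. Insert the layers into a thickening of $D^+$ so that the side on which $\beta$ is exposed is the outside of this fold. Lines in the $v$-direction meet the embedded $D^+$ at most once, so the flap at $\beta$ can point outwards in this direction. Now $P$ lies flat on the net $Q$, and we fold $Q$.
\end{proof}

\section{The remaining polyominoes do not fold}\label{sec:rest}

\begin{thm}\label{thm:rest}
If $P$ contains none of \textup{(H1)--(H5)}, then no consistent mapping with a non-trivial hole is surjective.
\end{thm}
\begin{proof}
Fix such a mapping and fill the trivial holes, so that every hole is pinched or collapsed. We use Lemmas~\ref{lem:far} and~\ref{lem:local} throughout. In particular, an interior vertex with two perpendicular bent edges is a tip. As (H2) is absent, facing corners have even distance.

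\begin{clm}\label{c:contact}
No tip of one hole is a corner of another.
\end{clm}
Otherwise a tip of $h'$ is the joint of an L-slit $h$. As (H4) is absent, we may take $h=[0,1]^2$ and $h'=[1,2]^2$. A side of $h'$ at its tip $(2,2)$ is bent, by symmetry the right one. It lies on the far side of $h'$, which therefore crosses the rightward ray from the tip $(1,0)$ at $z=(2,0)$.

If $(2,1)$ is a tip of a third hole, then it is the joint of $h'$ and we have (H5). Otherwise the edge from $(2,1)$ to $z$ is bent, so $z$ is a tip. As (H2) and (H4) are absent, its cell is $[1,2]\times[-1,0]$. The corner $(1,0)$ of this cell lies on $h$, so it is the joint, and we have (H5) again.

\medskip
Call a hole \emph{horizontal} if both its horizontal sides are bent, and \emph{vertical} if both its vertical sides are. Collapsed holes are both. Any other hole is \emph{mixed}. The two bent sides of a mixed hole meet at a corner which, by Claim~\ref{c:contact}, is not a tip. So this corner is a joint on the boundary.

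\begin{clm}\label{c:mixed}
No ray contains a bent side of a mixed hole.
\end{clm}
Such a ray would meet the tip on this side first, at even distance. It would then end at the joint without crossing the far side of the hole.

\medskip
A \emph{wall} is a chord all of whose edges are bent.

\begin{clm}\label{c:wall}
Every bent side of a hole lies on a wall.
\end{clm}
Otherwise a maximal bent segment through such a side ends at a tip $p$ of a pinched hole $h'$. Say that the side is the top of $h=[0,1]^2$ and $p=(i,1)$, and choose the counterexample with $i>0$ minimal over all orientations. Then $i\ge2$ by Claim~\ref{c:contact}. The point $p$ is a left corner of $h'$, and both vertical edges at $p$ are bent. By Claim~\ref{c:mixed} the hole $h$ is horizontal. By minimality, the chord through its bottom side is bent up to $x=i$, or up to its end if that comes earlier.

Suppose that $h'$ lies in the row above $h$. Then this chord is the far side of $h$ and crosses the downward ray from $p$ at $(i,0)$, which is therefore a tip. Either it faces $p$ at distance $1$, or its cell has $p$ as a corner. Both are excluded.

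So $h'$ lies in the row of $h$. If their bottom sides were on one chord, then $(i,0)$ would be a tip of a third hole, contrary to Claim~\ref{c:contact}. So they are on different chords. If $(1,1)$ is active, we have (H3). Otherwise $(1,0)$ is active, and its rightward ray does not cross the far side of $h'$. This proves the claim.

\medskip
A maximal bent segment which is not a wall will be called a \emph{stem}. It starts at a tip of a pinched hole, with the colour of the axis. By Claim~\ref{c:wall} it contains no side of a cell. So it passes through no corner, is met by no bent edge at an inner vertex, and keeps its colour. It ends on the boundary, or at a facing tip of another pinched hole with the same axis. In the latter case we say that the two holes are \emph{linked}.

\begin{clm}\label{c:hor}
Let $h$ be a horizontal hole.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every tip on one of the two horizontal walls of $h$ belongs to a hole in the row of $h$.
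\item All holes in this row are horizontal, and all their sides are mapped to edges of one face.
\item Every other hole is linked to a hole whose row is closer to that of $h$, or lies in the column of a collapsed hole in the row of $h$.
\end{enumerate}
\end{clm}
For (i), the vertical ray from any other such tip would cross the second wall at a tip. This is excluded by (H2) and Claim~\ref{c:contact}.

For (ii), let $h'$ be the next hole in the row. A horizontal ray of $h$ crosses the far side of $h'$, so one wall of $h$ contains a side of $h'$. By Claim~\ref{c:mixed}, $h'$ is horizontal. By (i), no vertical edge strictly between the two cells is bent, so the squares between them go to one face. The left and right neighbours of a horizontal hole also go to one face. For a pinched hole this is the base. For a collapsed hole both contain the image of the sides, and their horizontal edges have the colour used neither by the sides nor by the vertical edges of the row above. Now (ii) follows by induction along the row.

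For (iii), take a hole $h'$ in another row and the vertical ray from one of its tips towards $h$. It crosses a wall of $h$. If it begins with a stem, the stem ends before this wall and gives the link. Otherwise it lies on a wall, and the crossing is a tip of a collapsed hole $X$. By (i), applied to $h$ and to $X$, the hole $X$ lies in the row of $h$ and in the column of $h'$.

\begin{clm}\label{c:coll}
No collapsed hole has a pinched hole both in its row and in its column.
\end{clm}
Otherwise let $X=[0,1]^2$ be collapsed, and let $h=X+(i,0)$ and $h'=X+(0,k)$ be pinched, with $i,k>0$ and $i+k$ minimal. Both have a tip facing a corner of $X$, so $i$ and $k$ are odd. By Claim~\ref{c:hor}(ii), stems start upwards from $h$, say on the line $x=\xi$, and rightwards from $h'$.

The chord through the top of $h'$ is far from $X$ and from $h$. So the rectangle $[1,\xi]\times[1,k+1]$ lies in the interior, and the two rays cross in it. One of the stems must end no later than the crossing. By symmetry let it be the upward one. It ends at a tip $(\xi,j)$ of a pinched hole $h''$, where $j$ is odd and $3\le j\le k$.

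The bottom side of $h''$ lies on a wall, which crosses the wall $x=1$ at a tip of a collapsed hole $X''$. By Claim~\ref{c:hor}(i), $X''=X+(0,j)$. Thus $j<k$, and $(X'',h'',h')$ has distance sum at most $(i+1)+(k-3)$. This contradicts minimality.

\begin{clm}\label{c:colour}
Some colour $c$ appears on no side of any hole.
\end{clm}
Suppose first that some hole $h$ is not mixed. Choose it pinched if possible, and assume that it is horizontal. Let $c$ be the axis of the face in Claim~\ref{c:hor}(ii). The column of a collapsed hole in the row of $h$ contains only collapsed holes. This follows from Claim~\ref{c:coll} if $h$ is pinched, and otherwise from Claim~\ref{c:hor}(ii) and the choice of $h$. The sides of the holes in such a column all have the same colour, which is not $c$. Links preserve the axis, so Claim~\ref{c:hor}(iii) and induction on the distance from the row of $h$ complete this case.

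Now suppose that all holes are mixed. Then linked holes lie in a common row or column. Indeed, suppose that a horizontal stem links $h$ to a hole in an adjacent row. The far side of $h$ then ends at the joint of $h$, before reaching the vertical ray of the other hole, which is impossible.

Assume that two holes $h,h'$ have different axes, and choose them at minimal $\ell_1$-distance. If their columns differ, consider the horizontal ray $\rho$ from $h$ towards $h'$, up to and including its crossing with the far side of $h'$. This part contains no further tip. For by Claim~\ref{c:mixed} the first such tip would be the end of a stem, linking $h$ to a hole in its row which is closer to $h'$. So $\rho$ is bent all the way across the column of $h'$. By Claim~\ref{c:mixed} it contains no side of a cell there, and it keeps its colour. The same holds for the other rays between the two holes. In particular the holes lie in different rows and different columns.

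Let $\rho'$ be the vertical ray from $h'$ towards $h$. The far side of $h$ is unbent where it crosses $\rho'$. So it is not a wall, and it does not contain $\rho$. Hence $\rho$ prolongs the bent horizontal side of $h$, and its colour is not the axis of $h$.

Let $s$ be the square in the row of $h$ and the column of $h'$. It has a side on $\rho$. By minimality there is no further hole in this row from $h$ up to $s$, so the vertical sides of $s$ have the colour of a side of $h$. Thus the face covered by $s$ has the axis of $h$. By symmetry it also has the axis of $h'$. This contradiction proves the claim.

\medskip
Every pinched hole has axis $c$, so every stem has colour $c$. Suppose that both faces with axis $c$ are covered in the original polyomino. Take a path as in Lemma~\ref{lem:path}, say with vertical edges of colour $c$. Its inner squares are not flaps. By Claim~\ref{c:colour} they do not lie in the row of a hole. So they lie in one component $K$ of what remains of $\hP$ when these rows are removed.

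Let $h$ be a hole whose row is adjacent to $K$. One of the two end edges of the path, say $e$, lies on a chord $\gamma$ far from $h$. By Lemma~\ref{lem:far} it is not a hinge, so it is still bent after the trivial holes are filled.

A vertical ray from a tip of $h$ crosses $\gamma$ at a vertex $z$, and on the way it passes only through rows in $K$. So it meets no tip before $z$. Nor is $z$ a tip, for it would face $h$ at odd distance. The ray is therefore bent at $z$, and $\gamma$ is not a wall. Hence $e$ lies on a stem and has colour $c$. But $e$ is perpendicular to an edge of colour $c$ in the same square, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:nonsimple} we may assume that all holes are simple. Condition 1 implies 2 by definition. Given a surjective consistent mapping, we obtain 3 from Theorem~\ref{thm:cuts} if all holes are trivial, and from Theorem~\ref{thm:rest} otherwise. Propositions~\ref{pro:H} and~\ref{pro:C} show that 3 implies 1.

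A polyomino with $n$ squares has $O(n)$ holes and cuts, and its holes can be classified by tracing the boundary. A configuration involves at most six holes and cuts, and each candidate can be checked in time $O(n)$. So exhaustive search takes time $O(n^7)$.
\end{proof}

\begin{cor}\label{cor:three}
Let $P$ be foldable, with only simple holes and no I-slit. Then all but at most three holes can be filled without destroying foldability. The number three is best possible, even for rectangles.
\end{cor}
\begin{proof}
Filling holes does not change $\hP$, so we need only keep the holes of one configuration. Only (C1) can involve four, when both members of the pair and both outer cuts are hinges. Then the outer cuts can be replaced by their chords.

For sharpness take the rectangle of Figure~\ref{fig:models}(c) with three L-slits. It contains (H5). It has no hinges, all perpendicular chords cross, no corners face each other, and no cells share a side. So no configuration remains when one hole is filled.
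\end{proof}

\section*{Conclusion and open problems}

Theorem~\ref{thm:main} completes the classification of simply connected polyominoes, and of polyominoes with any holes other than I-slits. It does not settle the conjecture of~\cite{all} in full. Any polyomino which has a surjective consistent mapping but does not fold must contain an I-slit. Along such a slit a bent line can shift or turn back, so Lemma~\ref{lem:local} fails. Moreover, by~\cite{ls} no list of configurations with boundedly many holes covers this case.

\begin{opr}
Are conditions 1 and 2 of Theorem~\ref{thm:main} equivalent for polyominoes with I-slits, and can they be tested in polynomial time?
\end{opr}

\end{document}
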